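\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\FT}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Sharp smoothing estimates for evolution equations with arbitrary symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which global smoothing estimates for $e^{ita(D_x)}$, with a radially decreasing weight and a gain given by an increasing function of $|\nabla a(D_x)|$, hold for all real symbols. The invariant estimate with gain $|\nabla a(D_x)|^{1/2}$, conjectured by Ruzhansky and Sugimoto, fails for a smooth symbol which equals $|\xi|^2$ outside a ball and has a single critical point. It becomes true for every symbol if the exponent $1/2$ is increased by any amount where $\nabla a$ is small, and the optimal exponent for $C^k$ symbols is $k/(2k-2)$. It is true as conjectured for symbols of finite type. We also treat inhomogeneous equations, obtain the exact range of the Kato--Yajima estimate without ellipticity, and prove the invariant estimate for all time-dependent symbols which are polynomials in $(t,\xi)$.
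\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of dispersive equations gain regularity when they are averaged in time and localised in space. The local estimates of Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{V} were followed by the global ones of Kato and Yajima \cite{KY}, Ben-Artzi and Klainerman \cite{BK} and Chihara \cite{Ch1}. The aim of this paper is to find what remains of the global estimates when no dispersiveness is assumed.

Let $a(\xi)$ be real-valued, and let $u=e^{ita(D_x)}\va$ be the solution of
\[
(i\partial_t+a(D_x))u=0\quad\text{in }\R_t\times\R^n_x,\qquad u(0,x)=\va(x).
\]
We write $\n{\cdot}$ and $\n{\cdot}_{t,x}$ for the norms of $L^2(\R^n_x)$ and $L^2(\R_t\times\R^n_x)$. The standard assumption is
\begin{equation}\tag{\bf H}
\begin{aligned}
&a\in C^\infty(\R^n\setminus0)\text{ is positively homogeneous of order }m>0,\\
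&\nabla a(\xi)\ne0\quad(\xi\neq0).
\end{aligned}
\end{equation}
Under (H), Ruzhansky and Sugimoto \cite[Section 5]{RS1} used canonical transforms and a comparison principle to prove
\begin{align}
\n{\jp x^{-s}|D_x|^{(m-1)/2}u}_{t,x}&\le C\n\va\qquad(s>1/2),\label{I}\\
\n{|x|^{\alpha-m/2}|D_x|^{\alpha}u}_{t,x}&\le C\n\va
\qquad\left(\tfrac{m-n+1}2<\alpha<\tfrac{m-1}2\right),\label{II}\\
\n{\jp x^{-m/2}\jp{D_x}^{(m-1)/2}u}_{t,x}&\le C\n\va\qquad(1<m<n-1).\label{III}
\end{align}
For elliptic symbols they reached the larger ranges $(m-n)/2<\alpha<(m-1)/2$ and $1<m<n$. They also treated symbols with lower order terms for which $|\nabla a|\ge c\jp\xi^{m-1}$, their assumption (L).

Estimates such as \eqref{I} fail when $\nabla a$ is allowed to vanish (Hoshiro \cite{Ho}). In \cite[Section 6]{RS1} they were therefore rewritten in the \emph{invariant form}
\begin{equation}\label{inv}
\n{w(x)\,\zeta(|\nabla a(D_x)|)\,e^{ita(D_x)}\va}_{t,x}\le C\n\va,
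\end{equation}
the principal case being
\begin{equation}\label{conj}
\n{\jp x^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\va}_{t,x}\le C\n\va\qquad(s>1/2).
\end{equation}
It was suggested there, and conjectured in \cite{RS2}, that \eqref{conj} survives without dispersiveness, for elliptic symbols for example. In \cite{RS1,RS2} it was proved for polynomials, for radial symbols with finitely many critical radii, for homogeneous symbols of order two with Hessian of rank at least $n-1$ at the critical points, and for symbols which are dispersive at infinity and have only non-degenerate critical points. Morii \cite{Mo} had proved it for several classes with one critical point.

The conjecture does not specify a class of symbols, and we shall use two. Let $S^m$ consist of the real $a\in C^\infty(\R^n)$ with $|\partial^\gamma a|\le C_\gamma\jp\xi^{m-|\gamma|}$ for all $\gamma$. For $k\ge2$, let $\BB^k$ consist of the real $a\in C^k(\R^n)$ whose derivatives of order exactly $k$ are bounded. Thus $S^m\subset\BB^k$ when $k\ge m$. By a \emph{radial weight} we mean $w(x)=w_0(|x|)$, where $w_0\ge0$ is bounded, non-increasing, and not zero almost everywhere.

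Our main result, Theorem \ref{T:main}, is the following classification. \emph{Let $m>1$, let $w$ be a radial weight, and let $\zeta\ge0$ be non-decreasing and not identically zero. Then \eqref{inv} holds for every $a\in S^m$ if and only if}
\begin{equation}\label{cond}
\int_0^\infty w_0(r)^2\,dr<\infty\quad\text{and}\quad
\zeta(\rho)\le C\rho^{1/2}\min(1,\rho)^{\ep}
\end{equation}
\emph{for some $\ep>0$. It holds for every $a\in\BB^k$ if and only if \eqref{cond} holds with $\ep=1/(2k-2)$.}

So the conjecture is false, but only by an arbitrarily small power. For $n\ge2$ it fails, for every weight, for a smooth symbol with $a(\xi)=|\xi|^2$ for $|\xi|\ge1$ and $\xi\cdot\nabla a(\xi)>0$ for $\xi\ne0$. We prove also the following.
\begin{itemize}
\item Estimate \eqref{conj} holds for symbols of finite type, with no condition on the Hessian or on the shape of the critical set (Corollary \ref{C:F}). On bounded time intervals it holds for all symbols (Corollary \ref{C:all}). For an individual symbol it is equivalent to a bound for the area of the level sets (Corollary \ref{C:area}).
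\item The positive results have counterparts for resolvents and inhomogeneous equations (Theorem \ref{T:inh}).
\item Under (H), estimate \eqref{II} holds exactly for $(m-n)/2<\alpha<(m-1)/2$, and \eqref{III} holds for $1<m<n$, whether or not $a$ is elliptic (Corollary \ref{C:KY}).
\item The time-dependent form of \eqref{conj}, obtained in \cite[Section 7]{RS1} for products $c(t)a(\xi)$, holds for every real polynomial $b(t,\xi)$, uniformly in its coefficients (Theorem \ref{T:time}). This rests on a uniform version of the damping theorem of Phong and Stein \cite{PS}.
\end{itemize}

No normal forms are available at arbitrary critical points. Instead, Section \ref{S:crit} reduces smoothing to the size of level sets, and Section \ref{S:gen} estimates that size by counting points on lines. Section \ref{S:sharp} contains the counterexamples and the classification. Sections \ref{S:inh}, \ref{S:hom} and \ref{S:time} deal with inhomogeneous equations, homogeneous weights and time-dependent symbols.

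We use the notation $\jp x=(1+|x|^2)^{1/2}$, $\partial_\omega=\omega\cdot\nabla$ and $|\nabla^ja|=\max_{|\omega|=1}|\partial_\omega^ja|$. The last quantity is comparable to the largest partial derivative of order $j$. Estimates involving a multiplier $\sigma(D_x)$ are understood for the dense set of $\va\in L^2$ such that $\widehat\va$ vanishes outside a bounded set on which $\sigma$ is bounded. We often use Markov's inequality $\sup_J|P'|\le2d^2|J|^{-1}\sup_J|P|$ for a polynomial of degree $d$ on an interval $J$. The positive constants $c,C$ may change from line to line, and may depend on the symbol unless we say otherwise.

\section{A criterion in terms of level sets}\label{S:crit}

In this section $a$ is any real measurable function and $\sigma$ is any measurable function. Let $K(R)\in[0,\infty]$ be the best constant in
\[
\int_\R\int_{|x|<R}|\sigma(D_x)e^{ita(D_x)}\va|^2\,dx\,dt\le K(R)\,R\n\va^2,
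\]
and put
\[
\Lambda(r)=\sup_{B,I}\frac1{r^{n-1}|I|}\int_{B\cap a^{-1}(I)}|\sigma(\xi)|^2\,d\xi,
\]
where $B$ runs over the open balls of radius $r$ and $I$ over the bounded open intervals.

\begin{thm}\label{T:crit}
We have $C_n^{-1}\Lambda(1/R)\le K(R)\le C_n\Lambda(1/R)$ for all $R>0$. If $\|w\,\sigma(D_x)e^{ita(D_x)}\va\|_{t,x}\le C\n\va$ for some measurable $w$ which is not zero almost everywhere, then $\Lambda(1)<\infty$.
\end{thm}

This combines two known principles: the relation between smoothing and spectral densities (Kato \cite{Ka}; see also \cite{BRS}), and the $L^2$ bounds on balls for Fourier transforms of measures (Agmon and H\"ormander \cite{AH}, Strichartz \cite{St}). We give a proof which needs no regularity.

\begin{proof}
Let $r=1/R$ and $v=\sigma(D_x)e^{ita(D_x)}\va$. Tile $\R^n$ by cubes $Q$ of diameter $r$, and let $v_Q=\one_Q(D_x)v$. The image of the measure $\one_Q|\sigma|^2d\xi$ under $a$ is at most $\Lambda(r)r^{n-1}$ times Lebesgue measure. Hence for $h\in\mathcal S(\R)$ and every $x$,
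\[
\Big|\int v_Q(t,x)\overline{h(t)}\,dt\Big|^2
\le\int_Q|\widehat\va|^2\int_Q|\widehat h(a(\xi))|^2|\sigma|^2d\xi
\le C\Lambda(r)r^{n-1}\n h_{L^2}^2\int_Q|\widehat\va|^2 .
\]
By duality this bounds $\int|v_Q(t,x)|^2dt$. Choose $\eta\in\mathcal S(\R^n)$ with $|\eta|\ge1$ on the unit ball and $\widehat\eta$ compactly supported. The functions $\eta(x/R)v_Q$ have boundedly overlapping Fourier supports in $x$, so
\[
\n{\eta(x/R)v}_{t,x}^2\le C\sum_Q\n{\eta(x/R)v_Q}_{t,x}^2\le CR^n\Lambda(r)r^{n-1}\n\va^2 .
\]
This is the upper bound.

Conversely, let $E$ be a subset of $B\cap a^{-1}(I)$ on which $\sigma$ is bounded, and take $\widehat\va=e^{-ix_0\cdot\xi}\,\overline\sigma\,\one_E$. If $|x-x_0|<R/2$ and $|t|<1/|I|$, the phase $(x-x_0)\cdot\xi+ta(\xi)$ stays within $1$ of a constant on $E$. Then $|v(t,x)|\ge c\int_E|\sigma|^2$, and therefore
\[
\n{wv}_{t,x}^2\ge c\Big(\int_{|x-x_0|<R/2}|w|^2dx\Big)\Big(\frac1{|I|}\int_E|\sigma|^2d\xi\Big)\n\va^2 .
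\]
The lower bound follows by taking $x_0=0$ and $w=\one_{\{|x|<R\}}$. For the last assertion take $R=1$, and choose $x_0$ so that the first integral is positive.
\end{proof}

For a radial weight, $w^2\le\sum_{j\in\Z}w_0(2^j)^2\one_{\{2^j\le|x|<2^{j+1}\}}$ off the origin, and $\sum_j2^jw_0(2^j)^2\le2\n{w_0}^2_{L^2}$. Hence
\begin{align}
\n{w\,\sigma(D_x)e^{ita(D_x)}\va}_{t,x}^2&\le C_n\sup_{r>0}\Lambda(r)\,\n{w_0}_{L^2}^2\n\va^2,\label{allr}\\
\n{w\,\sigma(D_x)e^{ita(D_x)}\va}_{t,x}^2&\le C_n\sup_{r\le1}\Lambda(r)\,\n{w_0}_{L^2\cap L^\infty}^2\n\va^2,\label{smallr}
\end{align}
where for \eqref{smallr} the unit ball is treated as one piece.

\begin{cor}\label{C:area}
Let $a$ be locally Lipschitz on $\R^n\setminus0$. Then \eqref{conj} holds for all $s>1/2$ if and only if, for every $\ep>0$,
\[
\operatorname*{ess\,sup}_{\tau\in\R}\ \mathcal H^{n-1}\big(a^{-1}(\tau)\cap B\big)\le C_\ep r^{n-1-\ep}
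\]
for all balls $B$ of radius $r\le1$. Here $\mathcal H^{n-1}$ is Hausdorff measure.
\end{cor}

\begin{proof}
Let $\sigma=|\nabla a|^{1/2}$. By the coarea formula the condition says that $\Lambda(r)\le C_\ep r^{-\ep}$ for $r\le1$. Estimate \eqref{conj} gives $K(R)\le CR^{2s-1}$ for $R\ge1$. Conversely, it follows from $\sum_{j\ge0}2^{j(1-2s)}K(2^j)<\infty$. Now apply Theorem \ref{T:crit}.
\end{proof}

\section{Smoothing estimates for general symbols}\label{S:gen}

Let $k\ge2$ and let $a\in C^k(\R^n)$ be real-valued. Put $M(\xi)=\max_{|\eta-\xi|\le2}|\nabla^ka(\eta)|$ and
\begin{equation}\label{ell}
\ell(\xi)=\min\Big\{1,\ \max_{1\le j<k}\Big(\frac{|\nabla^ja(\xi)|}{M(\xi)}\Big)^{1/(k-j)}\Big\},
\end{equation}
with $\ell(\xi)=1$ if $M(\xi)=0$. This is the distance from $\xi$ up to which $a$ behaves like a non-constant polynomial of degree less than $k$. The following estimate requires nothing more of $a$.

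\begin{thm}\label{T:master}
For $\sigma=(|\nabla a|\,\ell)^{1/2}$ we have $\Lambda(r)\le C_{n,k}$ for $0<r\le1$. Consequently, for every radial weight,
\[
\n{w\,(|\nabla a|\,\ell)^{1/2}(D_x)\,e^{ita(D_x)}\va}_{t,x}\le C_{n,k}\n{w_0}_{L^2\cap L^\infty}\n\va .
\]
The constants do not depend on $a$.
\end{thm}

\begin{cor}\label{C:all}
Let $a\in\BB^k$, and let $w$ be a radial weight with $w_0\in L^2$. Then \eqref{inv} holds with $\zeta(\rho)=\rho^{1/2}\min(1,\rho)^{1/(2k-2)}$. Moreover, for $T\ge1$,
\begin{equation}\label{local}
\int_{-T}^T\n{w\,|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\va}^2dt\le CT^{1/k}\n\va^2 .
\end{equation}
\end{cor}

\begin{proof}
Since $M$ is bounded, the term $j=1$ in \eqref{ell} gives $\ell\ge c\min(1,|\nabla a|)^{1/(k-1)}$. This proves the first assertion. For \eqref{local} let $\delta=T^{-(k-1)/k}$. The frequencies with $|\nabla a|\le\delta$ contribute at most $C\delta T\n\va^2$, by Plancherel's theorem. The others contribute at most $C\delta^{-1/(k-1)}\n\va^2$, by the first assertion.
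\end{proof}

For symbols in $S^m$, estimate \eqref{local} extends \cite[Theorem 5.6]{RS1}, where the principal part had to be dispersive. The loss disappears globally in time under the following condition of finite type:
\begin{equation}\tag{\bf F}
a\in S^m,\qquad\sum_{j=1}^N|\nabla^ja(\xi)|\ge c\jp\xi^{-N}\quad(\xi\in\R^n)\quad\text{for some }N\ge1 .
\end{equation}

\begin{cor}\label{C:F}
Assume {\rm(F)}. Then $\inf\ell>0$ when $k$ is large, and \eqref{conj} holds. The weight $\jp x^{-s}$ may be replaced by any radial weight with $w_0\in L^2$.
\end{cor}

\begin{proof}
If $k>N$ and $k\ge m+N$, then $M(\xi)\le C\jp\xi^{-N}\le C\max_{1\le j<k}|\nabla^ja(\xi)|$.
\end{proof}

On a bounded set, (F) excludes only \emph{flat points}, at which all derivatives of positive order vanish. It is satisfied under (L), by all non-constant polynomials, and by the symbols with non-degenerate critical points of \cite[Theorem 8.3]{RS1}. It is also satisfied by every real analytic $a\in S^m$ with $|\nabla a|\ge c|\xi|^{-N}$ for large $\xi$, whatever its critical set.

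Theorem \ref{T:master} will be reduced to one dimension. Bounds for level sets near points of finite type are known, see for example \cite{BF}, and working at the scale on which a function is nearly polynomial is an idea of Yomdin \cite{Y}. What we need is a weighted count which remains valid at flat points.

\begin{lem}\label{L:count}
Let $J$ be an interval of length at most $2$, and let $g\in C^k(J)$ be real with $|g^{(k)}|\le M_0$. Define $\ell_g$ by \eqref{ell}, with $|g^{(j)}|$ and $M_0$ in place of $|\nabla^ja|$ and $M$. Then for every interval $I$,
\[
\int_{g^{-1}(I)}|g'|\,\ell_g\,dt\le3k|I| .
\]
\end{lem}

\begin{proof}
By the area formula it suffices to show that $\sum_{t\in Z}\ell_g(t)\le3k$ for each finite set $Z$ on which $g$ is constant and $g'\ne0$. If $M_0=0$, then $Z$ has fewer than $k$ points. Otherwise divide $Z$ into groups of $k$ consecutive points, leaving fewer than $k$ over. Suppose that a group spans an interval of length $L$. By Rolle's theorem each of $g',\dots,g^{(k-1)}$ has a zero in this interval. Successive integration gives $|g^{(j)}|\le M_0L^{k-j}$ there for $1\le j<k$, so $\ell_g\le L$ at each point of the group. The spanned intervals are disjoint, and hence the sum is at most $k|J|+k$.
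\end{proof}

\begin{proof}[Proof of Theorem \ref{T:master}]
Let $B$ have radius $r\le1$, and put $M_0=\sup_B|\nabla^ka|$, so that $M_0\le M$ on $B$. For $\omega\in\Sph$ define $\ell_\omega$ by \eqref{ell}, with $|\partial_\omega^ja|$ and $M_0$. Lemma \ref{L:count}, applied on the chords of $B$ parallel to $\omega$, gives
\begin{equation}\label{dir}
\int_{B\cap a^{-1}(I)}|\partial_\omega a|\,\ell_\omega\,d\xi\le C_nk\,r^{n-1}|I| .
\end{equation}
Fix $\xi\in B$ with $\nabla a(\xi)\ne0$. Let $j$ attain the maximum in \eqref{ell}, with $j=1$ if $M(\xi)=0$, and put $p(\omega)=\partial_\omega^ja(\xi)/|\nabla^ja(\xi)|$. This is a homogeneous polynomial of degree $j$ with $\max_{\Sph}|p|=1$, and $\ell_\omega(\xi)\ge|p(\omega)|\,\ell(\xi)$. By compactness, $\int_{\Sph}|\omega\cdot e|\,|p(\omega)|\,d\omega\ge c_{n,k}$ for all such polynomials and all unit vectors $e$. Therefore
\[
\int_{\Sph}|\partial_\omega a(\xi)|\,\ell_\omega(\xi)\,d\omega\ge c_{n,k}|\nabla a(\xi)|\,\ell(\xi).
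\]
Integrating \eqref{dir} in $\omega$ gives $\Lambda(r)\le C_{n,k}$, and \eqref{smallr} gives the smoothing estimate.
\end{proof}

\section{Sharpness and classification of invariant estimates}\label{S:sharp}

In this section $n\geq1$, and $\zeta:[0,\infty)\to[0,\infty)$ is non-decreasing and not identically zero. The constant in \eqref{inv} is allowed to depend on $a$.

\begin{thm}\label{T:main}
Let $w$ be a radial weight.
\begin{itemize}
\item[(i)] Suppose $k\ge2$. Estimate \eqref{inv} holds for every $a\in\BB^k$ if and only if \eqref{cond} holds with $\ep=1/(2k-2)$.
\item[(ii)] Suppose $m>1$. Estimate \eqref{inv} holds for every $a\in S^m$ if and only if \eqref{cond} holds for some $\ep>0$.
\end{itemize}
\end{thm}

The restriction on $\zeta$ near zero is already forced by compactly supported perturbations of the Schr\"odinger symbol.

\begin{thm}\label{T:counter}
Let $2\le k\le\infty$. Assume that
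\begin{equation}\label{bad}
\limsup_{\rho\searrow0}\ \zeta(\rho)^2\rho^{-p/(p-1)}=\infty
\end{equation}
for $p=k$ if $k<\infty$, and for all integers $p\ge2$ if $k=\infty$. Then there is a real $a\in C^k(\R^n)$, equal to $|\xi|^2$ for $|\xi|\ge1$, such that \eqref{inv} fails for every measurable $w$ which is not zero almost everywhere. If $n\ge2$, then also $a(0)=0$ and $\xi\cdot\nabla a(\xi)>0$ for $\xi\ne0$.
\end{thm}

The case $k=\infty$, $\zeta(\rho)=\rho^{1/2}$ disproves \eqref{conj}. The theorem shows also that no logarithmic correction can repair it.

\begin{proof}
Take $\psi\in C_0^\infty((1,2))$ with $\psi=1$ on $[4/3,5/3]$. Take a smooth $\Psi$ which is zero on $[0,1/2]$, constant on $[4,\infty)$, and satisfies $\Psi'>|\psi'|$ on $(1/2,4)$. Let $\theta(\xi)=\xi_1/|\xi|$ if $n\ge2$, and $\theta(\xi)=\xi$ if $n=1$. With parameters $\delta_j>0$ and $N_j\ge1$, put
\[
a_j(\xi)=\frac{2\delta_j}{N_j}\Big(\Psi(4^j|\xi|)+\psi(4^j|\xi|)\sin\big(N_j\theta(\xi)\big)\Big)\qquad(j\ge1).
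\]
Let $p_j=k$ if $k<\infty$, and $p_j=j+1$ otherwise. We have $\n{a_j}_{C^{p_j}}\le C_j\delta_jN_j^{p_j-1}$, with $C_j$ independent of the parameters. So we can fix $\gamma_j>0$ such that the choice
\[
N_j=\gamma_j\delta_j^{-1/(p_j-1)}
\]
gives $\n{a_j}_{C^{p_j}}\le2^{-j-1}$ for all small $\delta_j$. Then $\sum a_j\in C^k$, and for $|\xi|\ge1$ this sum is a constant $c_0\le1/2$. Define
\[
a(\xi)=g(|\xi|)+\sum_{j\ge1}a_j(\xi),
\]
where $g$ is smooth, $g=0$ on $[0,1/2]$, $g'>0$ on $(1/2,\infty)$, and $g(r)=r^2-c_0$ for $r\ge1$. If $n\ge2$, the radial derivative of $a_j$ is non-negative, and it is positive for $1/2<4^j|\xi|<4$. Hence $\xi\cdot\nabla a>0$ for $\xi\ne0$.

It remains to choose $\delta_j$. On the annulus $A_j=\{4/3<4^j|\xi|<5/3\}$ the function $a-a_j$ is constant. Thus $a(A_j)$ lies in an interval of length $C\delta_j/N_j$. We claim that $|\nabla a|\ge\delta_j$ on
\[
E_j=\{\xi\in A_j:\ 0<\theta(\xi)<1/2,\ \cos(N_j\theta(\xi))\ge1/2\}.
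\]
For $n\ge2$ this holds because $\nabla\theta$ is orthogonal to $\xi$ and $|\nabla\theta|=(1-\theta^2)^{1/2}/|\xi|\ge1$ there. For $n=1$ both terms of $a_j'$ are positive on $E_j$, and the second is at least $\delta_j$.

The measure of $E_j$ tends to a positive limit as $N_j\to\infty$. So for $\sigma=\zeta(|\nabla a|)$ and all small $\delta_j$,
\[
\Lambda(1)\ge\frac{|E_j|\,\zeta(\delta_j)^2}{C\delta_j/N_j}\ge c_j\,\zeta(\delta_j)^2\delta_j^{-p_j/(p_j-1)},
\]
with $c_j>0$ independent of the parameters. By \eqref{bad} we can choose $\delta_j$ so that the right hand side exceeds $j$. Then $\Lambda(1)=\infty$, and Theorem \ref{T:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Sufficiency follows from Corollary \ref{C:all}, since a bounded multiplier can be absorbed into $\va$, and since $S^m\subset\BB^k$ for all large $k$. For necessity we use three test symbols.

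First take $a=\lambda\xi_1$, where $\lambda>0$ and $\zeta(\lambda)>0$. The square of the left hand side of \eqref{inv} is
\[
\frac{\zeta(\lambda)^2}{\lambda}\int|\va(y)|^2\int_\R w(x_1,y')^2\,dx_1\,dy,\qquad y=(y_1,y').
\]
Since $w(x_1,y')\ge w_0(|x_1|+|y'|)$ and $w_0$ is bounded, we get $w_0\in L^2$.

Next take $a=\jp\xi^\mu$, with $\mu=2$ in (i) and $\mu=\min(m,2)$ in (ii). On a unit ball centred at distance $\lambda\ge2$ from the origin, $|\nabla a|$ is comparable to $\lambda^{\mu-1}$. Thus $\Lambda(1)<\infty$ gives $\zeta(c\lambda^{\mu-1})^2\le C\lambda^{\mu-1}$, and so $\zeta(\rho)\le C\rho^{1/2}$ for $\rho\ge1$.

Finally, if the required bound for $\zeta$ fails on $[0,1]$, then \eqref{bad} holds, with $k=\infty$ in case (ii). The symbol of Theorem \ref{T:counter} then belongs to the class in question and violates \eqref{inv}.
\end{proof}

\begin{example}
The invariant forms of \eqref{II} and \eqref{III} proposed in \cite{RS1,RS2} have $\sigma=|\nabla a|^{\alpha/(m-1)}$, with $\alpha<(m-1)/2$, and $\sigma=\jp{\nabla a}^{1/2}$. Both fail, for every weight, for the elliptic polynomial $a=(|\xi|^2-1)^2$. Indeed, on the shell $\delta<1-|\xi|<2\delta$ we have $0\le a\le C\delta^2$, and $|\nabla a|$ is comparable to $\delta$. So $\Lambda(1)$ is at least $c\delta^{2\alpha/3-1}$ in the first case and $c\delta^{-1}$ in the second, for all small $\delta$. A valid replacement for the first is \eqref{homw} below.
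\end{example}

\section{Smoothing estimates for inhomogeneous equations}\label{S:inh}

For the inhomogeneous equation the gain is doubled. It has to be measured by the vector $\nabla a$, since $|\nabla a|$ is not admissible even for $a=\xi^2$ on the line (see \cite[Section 11]{RS1}).

\begin{thm}\label{T:inh}
Let $a\in S^m$ and $s>1/2$. Suppose that $\ep>0$, or that $\ep=0$ and {\rm(F)} holds. Put $q=\min(1,|\nabla a|)^\ep\,\nabla a$. Then
\begin{gather}
\sup_{z\notin\R}\n{\jp x^{-s}q(D_x)(a(D_x)-z)^{-1}\jp x^{-s}}_{L^2\to L^2}<\infty,\label{res}\\
\Big\|\jp x^{-s}q(D_x)\int_0^te^{i(t-\tau)a(D_x)}f(\tau,x)\,d\tau\Big\|_{t,x}\le C\n{\jp x^sf}_{t,x}.\label{duh}
\end{gather}
\end{thm}

Estimates of this kind were proved under (H) or (L) in \cite{Ch1} and \cite[Section 11]{RS1}. For polynomials they go back to the partial fraction argument of Agmon and H\"ormander \cite{AH}, which the next lemma extends to functions of finite type.

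For a function $\beta$ on $\R$ we write $\n\beta_W=\n{\FT^{-1}\beta}_{L^1}$. This norm is invariant under affine changes of variable, and $\n\beta_{L^\infty}\le\n\beta_W\le C_s\n\beta_{H^s}$ for $s>1/2$.

\begin{lem}\label{L:prep}
Let $J$ be a compact interval and $j\ge1$. Let $g\in C^{j+1}(J)$ be real, with $\inf_J|g^{(j)}|>2|J|\sup_J|g^{(j+1)}|$. Then for $z\notin\R$ and $\beta$ supported in $J$,
\[
\n{\FT^{-1}\big[\beta g'/(g-z)\big]}_{L^\infty}\le C_j\n\beta_W .
\]
\end{lem}

\begin{proof}
We may assume $\inf_J|g^{(j)}|=1$. Put $G=g-z$, and choose $t_1,\dots,t_j\in J$ maximising
\[
\prod_{\mu<\nu}|t_\mu-t_\nu|\Big/\prod_\nu|G(t_\nu)|
\]
(weighted Fekete points). They are distinct. Let $L=\sum_\nu G(t_\nu)L_\nu$ be the Lagrange interpolation polynomial of $G$ at these points. Replacing $t_\nu$ by $t$ multiplies the displayed quantity by $|G(t_\nu)L_\nu(t)/G(t)|$. By maximality, $|L|\le j|G|$ on $J$.

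Write $G=L+h\Pi$, where $\Pi(t)=\prod_\nu(t-t_\nu)$ and $h(t)$ is the divided difference $g[t_1,\dots,t_j,t]$. The integral formula for divided differences gives
\[
|h|\ge\frac1{j!},\qquad|h'|\le\frac{\sup_J|g^{(j+1)}|}{(j+1)!}\le\frac1{2|J|(j+1)!}.
\]
Hence $|\Pi|\le(j+1)!\,|G|$, and the polynomial $P=L+h(t_1)\Pi$ of degree $j$ satisfies $|G-P|\le|G|/2$ on $J$.

The rational function $\Pi/P$ is bounded by $2(j+1)!$ on $J$. Its real and imaginary parts have $O(j)$ intervals of monotonicity, so its variation on $J$ is at most $C_j$. Therefore $G/P=1+(h-h(t_1))\Pi/P$ has variation at most $C_j$. Since $|G/P|\ge2/3$, we obtain
\[
\n{G'/G-P'/P}_{L^1(J)}\le C_j .
\]
Finally $P'/P=\sum_{\nu=1}^j(t-z_\nu)^{-1}$ with $z_\nu\notin J$. The inverse Fourier transform of each term, taken as a principal value if $z_\nu$ is real, is bounded by $1$. The lemma follows.
\end{proof}

\begin{lem}\label{L:res}
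Let $a\in C^k(\R^n)$ be real, $s>1/2$ and $0<\rho\le1$. Let $\beta$ be a continuous function on $\R^n$ such that $\ell\ge\rho$ wherever $\beta\ne0$. Assume that
\begin{equation}\label{wiener}
\n{\chi(t)\beta(\xi+\rho t\omega)}_W\le A\operatorname{Lip}(\chi)
\end{equation}
for all $\xi\in\R^n$, $\omega\in\Sph$ and all Lipschitz $\chi$ supported in $[-1,1]$. Then for $z\notin\R$ and $\widehat f,\widehat g\in C_0^\infty(\R^n)$,
\[
\Big|\int\frac{\beta\,\nabla a}{a-z}\,\widehat f\,\overline{\widehat g}\,d\xi\Big|\le C_{n,k,s}\frac A\rho\n{\jp x^sf}\n{\jp x^sg}.
\]
\end{lem}

Note that every bounded Lipschitz $\beta$ satisfies \eqref{wiener}, because $\n{\cdot}_W\le C\n{\cdot}_{H^1}$.

\begin{proof}
The homogeneous polynomials $p$ of degree less than $k$ with $\max_{\Sph}|p|=1$ are uniformly Lipschitz on $\Sph$. So there is a finite set $\Theta\subset\Sph$ which contains, for each such $p$, a basis of $\R^n$ on which $|p|\ge1/2$.

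Let $\kappa=\kappa(n,k)$ be small. Take a smooth partition of unity $\{\chi_Q\}$ with $|\nabla\chi_Q|\le C/\rho$, subordinate to boundedly overlapping closed balls $Q$ of diameter $\kappa\rho$. We need only those $Q$ which contain a point $\xi$ with $\beta(\xi)\nabla a(\xi)\ne0$. For such a point let $j$ attain
\[
h=\max_{1\le j<k}\rho^j|\nabla^ja(\xi)|>0 .
\]
Since $\ell(\xi)\ge\rho$, we have $M(\xi)\rho^k\le h$. Taylor's formula gives $|\nabla^{j+1}a|\le Ch\rho^{-j-1}$ on $Q$, with $C$ independent of $\kappa$. For all $\omega$ in some basis taken from $\Theta$ we thus have $|\partial_\omega^ja|\ge(1/2-C\kappa)h\rho^{-j}$ on $Q$. If $\kappa$ is small, Lemma \ref{L:prep} applies on every chord of $Q$ parallel to such an $\omega$.

Let $v_{Q,\omega}$ be the vectors of the dual basis, and put $v_{Q,\omega}=0$ for the other $\omega\in\Theta$. These vectors are bounded, and
\[
\frac{\beta\,\nabla a}{a-z}=\sum_{\omega\in\Theta}b_\omega,\qquad
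b_\omega=\sum_Qv_{Q,\omega}\,\chi_Q\,\beta\,\frac{\partial_\omega a}{a-z}.
\]
Fix $\omega$, rotate so that it is the first coordinate vector, and fix $\xi'=(\xi_2,\dots,\xi_n)$. By Lemma \ref{L:prep} and \eqref{wiener}, the inverse Fourier transform in $\xi_1$ of each term of $b_\omega$ is bounded by $CA$. A unit segment meets at most $C/\rho$ of the balls. Grouping the terms, we get $b_\omega(\cdot,\xi')=\sum_{\nu\in\Z}b^\nu$, where $b^\nu$ is supported in $[\nu-2,\nu+2]$ and $\|\FT^{-1}b^\nu\|_{L^\infty}\le CA/\rho$.

Let $\eta_\nu$ be the integer translates of a function in $C_0^\infty(\R)$ which equals $1$ on $[-2,2]$. For $F,G\in C_0^\infty(\R)$,
\[
\Big|\int b_\omega F\overline G\,d\xi_1\Big|\le\frac{CA}\rho\sum_\nu\n{\eta_\nu F}_W\n{\eta_\nu G}_W\le\frac{CA}\rho\n F_{H^s}\n G_{H^s}.
\]
Here we used $\sum_\nu\n{\eta_\nu F}_{H^s}^2\le C\n F_{H^s}^2$, which is clear for integers $s\ge0$ and follows in general by interpolation. Take $F=\widehat f(\cdot,\xi')$ and $G=\widehat g(\cdot,\xi')$, integrate in $\xi'$, and use $\jp{x_1}\le\jp x$.
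\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inh}]
If $\ep=0$ and (F) holds, \eqref{res} follows from Corollary \ref{C:F} and Lemma \ref{L:res} with $\beta=1$.

Let $\ep>0$, and choose $k\ge\max(m,2)$ with $1/(k-1)<\ep$. A dyadic partition of unity gives
\[
\min(1,|v|)^\ep=F_0(v)+\sum_{j\ge1}2^{-j\ep}F_1(2^jv)\qquad(v\in\R^n),
\]
where $F_0,F_1$ are Lipschitz, vanish for $|v|\le1/2$, and are constant for $|v|\ge2$. Let $F$ be one of them, let $0<\delta\le1$, and put $\beta=F(\nabla a/\delta)$. Then $\ell\ge\rho:=c\,\delta^{1/(k-1)}$ wherever $\beta\ne0$.

We claim that \eqref{wiener} holds with $A$ independent of $\delta$. The function $V(t)=\delta^{-1}\nabla a(\xi+\rho t\omega)$ satisfies $|V^{(k-1)}|\le C$. So $V=P+e$ on $[-1,1]$, where $P$ is a vector-valued polynomial of degree at most $k-2$ and $|e|,|e'|\le C_0$. Subtracting a constant, we may assume for this claim that $F(v)=0$ for $|v|\ge2$. Then $\chi F(V)$ vanishes outside $\{t\in(-1,1):|P(t)|<2+C_0\}$. This set has at most $k$ components $J$, and on each of them $|P'|\le C/|J|$ by Markov's inequality. Hence $\one_J\chi F(V)$ is Lipschitz on $\R$ with constant $C\operatorname{Lip}(\chi)/|J|$. Rescaling $J$ to unit length shows that its $W$ norm is at most $C\operatorname{Lip}(\chi)$, which proves the claim.

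Lemma \ref{L:res} now bounds the left hand side of \eqref{res} by $C\sum_{j\ge0}2^{-j\ep}2^{j/(k-1)}<\infty$.

To deduce \eqref{duh}, let $f$ vanish for $t<0$ and let $u$ be the integral in \eqref{duh}. For $\kappa>0$,
\[
\FT_t[e^{-\kappa t}u](\lambda)=i(a(D_x)-\lambda+i\kappa)^{-1}\FT_t[e^{-\kappa t}f](\lambda).
\]
Apply \eqref{res} and Plancherel's theorem, and let $\kappa\searrow0$. Negative times are treated in the same way.
\end{proof}

Since $\nabla a-q$ is bounded, \eqref{duh} holds on bounded time intervals with $q=\nabla a$ for every $a\in S^m$.

\section{Homogeneous symbols and homogeneous weights}\label{S:hom}

We now allow the symbol to be singular at the origin. Throughout this section $n\ge2$.

\begin{thm}\label{T:hom}
Let $a\in C^\infty(\R^n\setminus0)$ be real and positively homogeneous of order $m>0$. Suppose that $\ep>0$, or that $\ep=0$ and $a$ has no flat point in $\R^n\setminus0$. Put
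$\sigma=|\nabla a|^{1/2}(|\xi|^{1-m}|\nabla a|)^\ep$.
Then for every radial weight $w$, and for $1/2<s<n/2$,
\begin{align}
\n{w\,\sigma(D_x)e^{ita(D_x)}\va}_{t,x}&\le C\n{w_0}_{L^2}\n\va,\label{homr}\\
\n{|x|^{-s}|D_x|^{1/2-s}\sigma(D_x)e^{ita(D_x)}\va}_{t,x}&\le C\n\va.\label{homw}
\end{align}
Both estimates hold also for every real polynomial $a$, homogeneous or not, with $\sigma=|\nabla a|^{1/2}$.
\end{thm}

In particular \eqref{conj} holds for every homogeneous symbol which is real analytic on $\R^n\setminus0$. For $m=2$ it was proved in \cite[Theorem 8.2]{RS1} when the Hessian has rank at least $n-1$ at the critical points. We see that rank one is enough, and so is any non-zero higher derivative.

\begin{cor}\label{C:KY}
Assume {\rm(H)}. The inequality in \eqref{II} holds if and only if $(m-n)/2<\alpha<(m-1)/2$. In this range we have also
\begin{equation}\label{super}
\sup_{z\notin\R}\n{|x|^{\alpha-m/2}|D_x|^{2\alpha}(a(D_x)-z)^{-1}|x|^{\alpha-m/2}}_{L^2\to L^2}<\infty .
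\end{equation}
The inequality in \eqref{III} holds for $1<m<n$.
\end{cor}

This removes the ellipticity assumed for these ranges in \cite[Theorem 5.2 and Corollary 5.3]{RS1}. Related resolvent estimates for elliptic symbols are due to Chihara \cite{Ch2}.

We use two known facts for $0<s<n/2$. The first is Hardy's inequality $\||D_x|^{-s}f\|\le C\||x|^sf\|$ (see \cite{SW}). The second is that a Fourier multiplier whose derivatives of order $|\gamma|\le n$ are $O(|\xi|^{-|\gamma|})$ is bounded on $L^2(|x|^{2s}dx)$ (see \cite{KW}). Let $\chi\in C_0^\infty(\R^n\setminus0)$ and $\chi_j(\xi)=\chi(2^{-j}\xi)$. Applying the second fact to $\sum_j\pm\chi_j$ and averaging over the signs gives $\sum_j\||x|^s\chi_j(D_x)f\|^2\le C\||x|^sf\|^2$. Together with the first fact this yields
\begin{equation}\label{LP}
\sum_{j\in\Z}\n{(|x|+2^{-j})^s\chi_j(D_x)f}^2\le C\n{|x|^sf}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:hom}]
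Let $\widetilde a\in C_0^\infty(\R^n)$ be real and equal to $a$ near $\{1\le|\xi|\le2\}$, and let $\ell$ be defined from $\widetilde a$. If $k$ is large, then $\sigma^2\le C|\nabla\widetilde a|\,\ell$ on this annulus. For $\ep>0$ this follows as in Corollary \ref{C:all}, and for $\ep=0$ by compactness. Theorem \ref{T:master} and homogeneity give
\[
\int_{B\cap a^{-1}(I)\cap\{2^j\le|\xi|\le2^{j+1}\}}\sigma^2\,d\xi\le C\min(r,2^j)^{n-1}|I|
\]
for all $j\in\Z$ and all balls $B$ of any radius $r$. The ball meets boundedly many annuli with $2^j\ge r$, and the other terms form a geometric series since $n\ge2$. So $\sup_{r>0}\Lambda(r)<\infty$, and \eqref{allr} gives \eqref{homr}. For a polynomial of degree less than $k$ we have $\ell=1$, and the same bound for $\Lambda$ follows by applying Theorem \ref{T:master} to all dilates of $a$.

To prove \eqref{homw}, choose $\chi\ge0$ with $\sum\chi_j^2=1$, and put $v=|D_x|^{1/2-s}\sigma(D_x)e^{ita(D_x)}\va$. By the dual of \eqref{LP}, and then by \eqref{homr} with $w_0(r)=(r+2^{-j})^{-s}$,
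\begin{align*}
\n{|x|^{-s}v}_{t,x}^2&\le C\sum_j\n{(|x|+2^{-j})^{-s}\chi_j(D_x)v}_{t,x}^2\\
&\le C\sum_j2^{j(2s-1)}\n{|D_x|^{1/2-s}\chi_j(D_x)\va}^2\le C\n\va^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:KY}]
Put $s=m/2-\alpha$. Under (H), $|\nabla a|$ is comparable to $|\xi|^{m-1}$, so \eqref{homw} gives \eqref{II} for $1/2<s<n/2$. Estimate \eqref{III} follows from \eqref{II} with $\alpha=0$ at low frequencies, and from \eqref{homr} at high frequencies.

For necessity let $v=|D_x|^\alpha e^{ita(D_x)}\va$, where $0\le\widehat\va\in C_0^\infty(\R^n\setminus0)$ and $\va\ne0$. Since $v(0,0)\ne0$, local integrability requires $s<n/2$. Next, $\n{v(t)}$ is constant and $\n{xv(t)}\le C\jp t$. So half of the mass of $v(t)$ lies in $|x|\le C\jp t$, which gives $\|\jp x^{-1/2}v\|_{t,x}=\infty$. The region $|x|\le1$ contributes a finite amount by \eqref{homr}. Hence \eqref{II} fails for $s\le1/2$.

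For \eqref{super}, choose $\chi\ge0$ with $\sum\chi_j^3=1$, and a real $\widetilde a\in C_0^\infty(\R^n)$ equal to $a$ near the support of $\chi$. Apply Lemma \ref{L:res} to $\widetilde a$ with $\beta=\chi|\xi|^{2\alpha}\partial_\nu a/|\nabla a|^2$, take the $\nu$-th component, and sum over $\nu$. This gives the case $j=0$ of
\[
\Big|\int\frac{\chi_j|\xi|^{2\alpha}}{a-z}\,\widehat f\,\overline{\widehat g}\,d\xi\Big|\le C\n{(|x|+2^{-j})^sf}\n{(|x|+2^{-j})^sg}\qquad(z\notin\R),
\]
and the other cases follow by scaling. Replace $f,g$ by $\chi_j(D_x)f$, $\chi_j(D_x)g$, and sum using \eqref{LP}.
\end{proof}

\begin{example}
Flat points cannot be allowed when $\ep=0$. Let $a=|\xi|^me^{-1/\theta^2}\sin(1/\theta)$, where $\theta=\xi_1/|\xi|$. Its gradient does not vanish on the cones $\theta=1/(\pi j)$, $j\ge1$. Given $N$, every level set $a=\tau$ with $|\tau|$ small enough therefore has $N$ disjoint sheets in $1/2<|\xi|<1$, close to the first $N$ cones. Each has area at least $c_n$, so $\Lambda(1)=\infty$.
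\end{example}

\section{Equations with polynomial dependence on time}\label{S:time}

Consider finally $(i\partial_t+b(t,D_x))u=0$ with $u(0,x)=\va(x)$. In \cite[Section 7]{RS1} it was asked which quantity governs the smoothing for this equation. For $b=c(t)a(\xi)$ with $c>0$ it was shown, by a change of the time variable, to be $\nabla_\xi b$. We prove that the answer is the same for all polynomials.

\begin{thm}\label{T:time}
Let $n\ge1$, and let $b(t,\xi)$ be a real polynomial of degree at most $d$ on $\R\times\R^n$. Then for every radial weight,
\[
\n{w\,|\nabla_\xi b(t,D_x)|^{1/2}e^{i\int_0^tb(\tau,D_x)\,d\tau}\va}_{t,x}\le C_{n,d}\n{w_0}_{L^2}\n\va .
\]
\end{thm}

Some restriction on the dependence on $t$ is necessary, since the solutions for $b=|\xi|^2\cos t$ are periodic. The model estimate is now a bound for a damped oscillatory integral operator.

\begin{thm}\label{T:damp}
Let $S$ and $G$ be real polynomials of degree at most $d$ on $\R^2$. Put $H=\partial_t\partial_\xi S$, and assume $G\ge H^2$. Then
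\[
Tf(t)=\int_\R e^{iS(t,\xi)}H(t,\xi)^2G(t,\xi)^{-3/4}f(\xi)\,d\xi,
\]
where the integrand is zero when $H=0$, is bounded on $L^2(\R)$ with norm at most $C_d$.
\end{thm}

For $G=H^2$ the amplitude is $|H|^{1/2}$. Phong and Stein \cite{PS} proved the corresponding local bound for analytic phases, with a constant depending on the phase. Uniform bounds were obtained by Phong, Stein and Sturm \cite{PSS} for a single dyadic level of $|H|$, and by Shi \cite{Sh} for weighted homogeneous polynomials. We take from these papers the decomposition into curved trapezoids, the use of almost orthogonality, and the maximal function argument at the end. The following lemma is what allows us to sum the levels uniformly. Until the end of the proof of Theorem \ref{T:damp}, all constants depend only on $d$.

\begin{lem}\label{L:sparse}
Let $H(t,\xi)$ be a real polynomial of degree at most $d$, and let $p\in\Z$. Let $E_p$ be the set of pairs $(t,t')$ with the following property: for some $\xi$, on the closed interval between $t$ and $t'$, the function $H(\cdot,\xi)$ has values in $[0,2^{p+1}]$ and takes both values $2^{p-1}$ and $2^p$. Then the kernel $\one_{E_p}(t,t')/|t-t'|$ defines an operator of norm at most $C$ on $L^2(\R)$.
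\end{lem}

\begin{proof}
Let
\[
\Gamma=\{(u,v):\ H(u,\xi)=2^{p-1},\ H(v,\xi)=2^p\text{ for some }\xi\}.
\]
Each $\xi$ contributes finitely many points, since $H(\cdot,\xi)$ is non-constant if it contributes any. So $\Gamma$ is a semialgebraic set of dimension at most one and of bounded complexity. It is therefore a union of at most $C$ points and arcs along which both coordinates are monotone (see \cite{BCR}).

For a dyadic interval $J$ let $W_J=\{(u,v):u\in J,\ |J|\le|u-v|<2|J|\}$, and let $\mathcal J$ be the family of those $J$ for which $W_J$ meets $\Gamma$. We claim that
\begin{equation}\label{pack}
\sum_{J\in\mathcal J,\ J\subset J_0}|J|\le C|J_0|\quad\text{for all dyadic intervals }J_0 .
\end{equation}
The $|J|/4$-neighbourhoods $W_J^*$ of the sets $W_J$ have bounded overlap. Let $\gamma$ be one of the points or arcs, and suppose that it meets $W_J$. Either $\gamma\subset W_J^*$, which happens for boundedly many $J$, or $\gamma\cap W_J^*$ has length at least $|J|/4$. All $W_J^*$ with $J\subset J_0$ lie in a square of side $7|J_0|$, in which $\gamma$ has length at most $14|J_0|$. This proves \eqref{pack}.

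If $(t,t')\in E_p$, there is $(u,v)\in\Gamma$ with $u,v$ between $t$ and $t'$, and $|u-v|\ge c|t-t'|$ by Markov's inequality. So the kernel is at most $\sum_{J\in\mathcal J}|J|^{-1}\one_{CJ}(t)\one_{CJ}(t')$, where $CJ$ is a concentric dilate of $J$. Its bilinear form is thus bounded by
\[
C\sum_{J\in\mathcal J}|J|\,\inf_J\mathcal Mf\,\inf_J\mathcal Mg,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{pack} and the dyadic Carleson embedding theorem, this is at most $C\n f_{L^2}\n g_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:damp}]
Replacing $G$ by $G+\delta(t^2+\xi^2)$, and using Fatou's lemma as $\delta\searrow0$, we may assume that $G\to\infty$ at infinity. Up to a null set, $\{H\ne0\}$ is a disjoint union of at most $C$ sets
\[
\Omega=\{(t,\xi):\ t\in I,\ g_1(t)<\xi<g_2(t)\},
\]
where $I$ is an open interval, and each of $g_1,g_2$ is either infinite or a continuous monotone root of $H(t,\cdot)$ (see \cite{BCR}). Every line parallel to an axis meets $\Omega$ in an interval. We restrict the kernel to one $\Omega$, and by complex conjugation we assume $H>0$ there.

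Take $0\le\phi\in C_0^\infty((1/2,2))$ with $\sum_{j\in\Z}\phi(2^{-j}\rho)=1$ for $\rho>0$, and put $\psi_1=\rho^2\phi$, $\psi_2=\rho^{-3/4}\phi$. Since $G\ge H^2$,
\[
H^2G^{-3/4}=\sum_{\nu\ge-2}2^{-3\nu/4}\sum_{j\in\Z}2^{j/2}\psi_1(2^{-j}H)\,\psi_2(2^{-2j-\nu}G)\quad\text{on }\Omega .
\]
Fix $\nu$. Put $A_j=\one_\Omega\,\psi_1(2^{-j}H)\psi_2(2^{-2j-\nu}G)$, and let $T_j$ have the kernel $2^{j/2}e^{iS}A_j$, which is bounded and compactly supported. By the Cotlar--Stein lemma it suffices to prove, uniformly in $\nu$, that
\begin{equation}\label{cot}
\n{T_j}\le C,\qquad\n{T_jT_l^*}+\n{T_j^*T_l}\le C2^{(l-j)/2}\quad(l\le j-5).
\end{equation}

Let $\Omega_j$ be the part of $\Omega$ where both $2^{-j}H$ and $2^{-2j-\nu}G$ lie in $(1/4,4)$. The kernel of $T_jT_l^*$ at $(t,t')$ is $2^{(j+l)/2}$ times a sum of at most $C$ integrals
\[
\mathcal I=\int_{U\cap U'}e^{i\Phi(\xi)}A_j(t,\xi)A_l(t',\xi)\,d\xi,\qquad\Phi(\xi)=S(t,\xi)-S(t',\xi).
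\]
Here $U$ is a component of $\{\xi:(t,\xi)\in\Omega_j\}$, and $U'$ is a component of $\{\xi:(t',\xi)\in\Omega_l\}$. For $\xi\in U\cap U'$ the polynomial $H(\cdot,\xi)$ is positive between $t$ and $t'$. Let $N(\xi)$ be its maximum there. By the equivalence of norms on polynomials,
\[
c|t-t'|N(\xi)\le|\Phi'(\xi)|=\Big|\int_{t'}^tH(u,\xi)\,du\Big|\le|t-t'|N(\xi).
\]
Put $N_0=\inf_{U\cap U'}N\ge2^{j-2}$. The amplitude has variation at most $C$, and $\Phi'$ has at most $C$ intervals of monotonicity. So van der Corput's lemma gives $|\mathcal I|\le C/(N_0|t-t'|)$.

Suppose first that $l\le j-5$. Choose $\xi\in U\cap U'$ with $N(\xi)\le2N_0$, and $p$ with $2^p\le N(\xi)<2^{p+1}$. Then $p\ge j-2$ and $H(t',\xi)<2^{l+2}\le2^{p-1}$, so $(t,t')\in E_p$. Hence
\begin{equation}\label{sp}
|\mathcal I|\le C\sum_{p\ge j-2}2^{-p}\,\frac{\one_{E_p}(t,t')}{|t-t'|},
\end{equation}
and Lemma \ref{L:sparse} gives $\n{T_jT_l^*}\le C2^{(l-j)/2}$. Of the shape of $\Omega$ we have used only that its sections are intervals. So we may exchange $t$ and $\xi$, and obtain the same bound for $T_j^*T_l$.

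Suppose now that $l=j$. If $N$ exceeds $2^{j+3}$ somewhere on $U\cap U'$, then by continuity there is a point of this interval with $2^{j+3}\le N(\xi)\le32N_0$. The corresponding $p$ satisfies $H(t',\xi)<2^{j+2}\le2^{p-1}$, and \eqref{sp} holds again.

Otherwise $|\Phi'|$ is comparable to $2^j|t-t'|$ on the whole of $U\cap U'$. Let $L=|U\cap U'|$. At each end of $U$, one of $2^{-j}H$ and $2^{-2j-\nu}G$ equals $1/4$ or $4$, because $H$ vanishes on the graphs of $g_1,g_2$. By Markov's inequality, a point of $U$ with $A_j(t,\xi)\ne0$ is therefore at distance at least $c|U|$ from the ends of $U$. The same holds for $U'$. Consequently the amplitude of $\mathcal I$ has compact support in $U\cap U'$, and $L\ge c\min(|U|,|U'|)$ unless the amplitude is zero.

By Markov's inequality again, the derivatives of order $\mu\le2$ of the amplitude and of $\Phi'/(2^j|t-t'|)$ are $O(L^{-\mu})$. Two integrations by parts give $|\mathcal I|\le CL(1+2^jL|t-t'|)^{-2}$. With $P_\lambda(y)=\lambda(1+\lambda|y|)^{-2}$ we obtain
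\[
2^j|\mathcal I|\le CP_{2^j|U|}(t-t')+CP_{2^j|U'|}(t-t').
\]
The intervals $U$ depend only on $t$, and there are at most $C$ of them. So the first term defines an operator dominated by $C\mathcal M$, and the second is its transpose. Together with \eqref{sp} this gives $\|T_jT_j^*\|\le C$, and \eqref{cot} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:time}]
Write
\[
|\nabla_\xi b|^{1/2}=\sum_{j=1}^n\sigma_j,\qquad\sigma_j=(\partial_{\xi_j}b)^2|\nabla_\xi b|^{-3/2}.
\]
Fix $j$, and denote the remaining variables by $x'$ and $\xi'$. For fixed $x_j$ and $\xi'$, apply Theorem \ref{T:damp} in the variables $(t,\xi_j)$, with $S=\int_0^tb(\tau,\xi)\,d\tau$, $G=|\nabla_\xi b|^2$ and $f=e^{ix_j\xi_j}\widehat\va$. Its constant does not depend on $\xi'$. So Plancherel's theorem in $x'$ gives
\[
\sup_{x_j\in\R}\n{\sigma_j(t,D_x)e^{i\int_0^tb(\tau,D_x)\,d\tau}\va}_{L^2(\R_t\times\R^{n-1}_{x'})}\le C_d\n\va .
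\]
It remains to use $w(x)\le w_0(|x_j|)$, integrate in $x_j$, and sum over $j$.
\end{proof}

\end{document}
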